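\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\title{Finite blocking property {\em vs} curved walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newenvironment{demo}{\noindent{\bf Proof:}}{\hfill$\square$\\}

\begin{document}
\maketitle

\begin{abstract}
\noindent A billiard table has the finite blocking property if, for any two of its points, finitely many other points suffice to intercept all the trajectories between them. Tabachnikov proved that no plane table bounded by a smooth curve has this property. We solve the problem for curved tables in every dimension: a piecewise smooth table in $\R^d$ with the finite blocking property is a polyhedron. For a smooth convex body of positive curvature we prove more, namely that no pair of distinct boundary points can be blocked. We also show that the generic pair of configurations of hard balls in a box that are joined through a collision cannot be blocked.
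\end{abstract}

\section*{Introduction}

A {\em table} is a compact set $\Omega\subset\R^d$, $d\geq2$, which is the closure of a connected open set and whose boundary is smooth almost everywhere. To be precise, let $\Sigma$ be the set of boundary points near which $\Omega$ is one side of a $C^\infty$ hypersurface. We require that $\Sigma$ has finite area and that $\partial\Omega\setminus\Sigma$ has zero $(d-1)$-dimensional Hausdorff measure. The connected components of $\Sigma$ are the {\em walls}. Domains bounded by finitely many smooth pieces, convex or not, are the main examples.

A {\em trajectory} is a polygonal path with finitely many segments, whose open segments lie in the interior of $\Omega$, and which at each intermediate vertex hits a wall transversally and is reflected. A pair $(O,A)$ is {\em finitely blocked} if some finite subset of $\Omega\setminus\{O,A\}$ meets every trajectory from $O$ to $A$. The table has the {\em finite blocking property} if all its pairs are finitely blocked. Admitting more trajectories, such as tangent ones, would only make blocking harder and would not affect our results.\\

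Rectangular boxes have this property, and the question is whether a table with a curved wall can have it. Let $\nu$ be the inward unit normal, $\mathrm{II}$ the corresponding second fundamental form, and $\kappa(x,v)=\mathrm{II}_x(v,v)$ the normal curvature in a unit tangent direction $v$. Thus $\kappa>0$ for a ball. Curvature can appear in two ways:
\begin{enumerate}
\item $\kappa(x,v)>0$ for at least one $(x,v)$. Then trajectories can glide along the wall in the direction $v$, with many short segments, even if the wall is a saddle.
\item $\kappa\leq0$ everywhere, and $\kappa$ is not identically zero. The table is then called {\em semi-dispersing}: nothing glides, but beams of light spread out.
\end{enumerate}

In both cases our argument resembles, more closely in the first, the method by which Monteil \cite{Mo} proved that finite blocking forces periodicity on translation surfaces. He builds large fans of geodesics between two fixed points, which he calls {\em teepees}, a picture and a name that we borrow. By the theorem of Thales, a point lying on several of them imposes an arithmetic relation, and this relation becomes too demanding as the teepee grows. In the first case our teepee leans against a wall and the relation is again arithmetic. In the second case it is made of recurrent trajectories and the relation is an infinitesimal form of the theorem of Thales.\\

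Section 1 recalls earlier work and sets up the two tools we need. Section 2 proves the main result:\\

{\bf Theorem \ref{main}.} {\em If a table in $\R^d$ has the finite blocking property, then each of its walls is contained in a hyperplane.}\\

Section 3 contains two applications:\\

{\bf Theorem \ref{convex}.} {\em Let $\Omega\subset\R^d$ be a convex body with smooth boundary and $\kappa>0$. No pair of distinct points of $\partial\Omega$ is finitely blocked.}\\

{\bf Theorem \ref{balls}.} {\em Among the pairs of configurations of hard balls in a box that are joined by a motion with a collision between two balls, the generic pair is not finitely blocked.}\\

Here and below, ``generic'' means outside a meagre set. The Appendix constructs the trajectories needed for Theorem \ref{convex} when the endpoints are conjugate on the boundary.

\section{Background}

\subsection{Earlier results}

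A translation surface has the finite blocking property exactly when it is a branched cover of a torus \cite{LMW}. For closed manifolds without conjugate points, positive entropy rules the property out \cite{BG,LS}.

The closest result to ours is that of Tabachnikov \cite{Ta}: a plane table bounded by a smooth curve does not have the finite blocking property. He inscribes $n$-gonal trajectories in a convex arc, shows that their vertices are equally spaced up to $O(n^{-2})$ in a suitable parameter, and concludes by Diophantine approximation. Proposition \ref{glide} below follows this plan, and its planar case is essentially his. In higher dimension the trajectories can drift sideways and are saddle points of the length, so their existence and their asymptotics need another argument. Dauer and Gerber \cite{DG} treated generic interior pairs in generic plane convex tables. We know of no published result for curved tables of dimension $d\geq3$.

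The use of Baire category in blocking problems goes back at least to \cite{GK}. Blocking points that move continuously with the endpoints were considered, as a hypothesis, in \cite{LS}.

\subsection{The billiard map near a wall}

Let $\G$ be the set of unit tangent vectors $z=(x,v)$ to $\Sigma$ with $\kappa(z)>0$. The geodesic flow of $\Sigma$ is generated by $X(x,v)=(v,\kappa\nu)$. For small $\varphi$, the triple $(x,v,\varphi)$ stands for the unit vector $e=\cos\varphi\,v+\sin\varphi\,\nu(x)$ based at $x$. Put $\sigma(z,\varphi)=(z,-\varphi)$. The following description is classical in the theory of glancing rays \cite{La,Me}.

\begin{lem}\label{map}
There is a smooth map $F$, defined near $\G\times\{0\}$ in $\G\times\R$, which is the billiard map when $\varphi>0$ and satisfies $\sigma F\sigma=F^{-1}$. For some smooth function $a$ on $\G$,
$$F(z,\varphi)=\Big(z+\frac{2\varphi}{\kappa(z)}X(z)+O(\varphi^2),\ \varphi+a(z)\varphi^2+O(\varphi^3)\Big).$$
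\end{lem}

\begin{demo}
Let $f$ be the signed distance to $\Sigma$, positive inside. The function
$$g(t)=f(x+te)/t=\sin\varphi-\kappa t/2+O(|t\varphi|+t^2)$$
is smooth in all its variables. It has a unique small zero $t=2\varphi/\kappa+O(\varphi^2)$, which depends smoothly on $(z,\varphi)$. Put $x'=x+te$, define $(v',\varphi')$ by
$$e=\cos\varphi'\,v'-\sin\varphi'\,\nu(x'),$$
and set $F(z,\varphi)=(x',v',\varphi')$. For $\varphi>0$ the function $g$ is positive on $[0,t)$, so this is the billiard map.

We have $\sin\varphi'=-tg'(t)=\varphi+O(\varphi^2)$. Hence $x'=x+tv+O(\varphi^2)$ and $v'=v+t\kappa\nu+O(\varphi^2)$, which gives the expansion. Finally, $\sigma F$ keeps the vector $e$ and exchanges the two nearby points where its line meets $\Sigma$. So $\sigma F$ is an involution.
\end{demo}

We magnify the angle by writing $\varphi=\varepsilon u$. Let $F_\varepsilon$ be the map $F$ in the coordinates $(z,u)$, and let $\Phi^t$ be the flow of the vector field
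$$Y(z,u)=\Big(\frac{2u}{\kappa(z)}X(z),\ a(z)u^2\Big)\qquad\text{on }\G\times(0,\infty).$$

\begin{lem}\label{flow}
On any compact set of initial conditions whose $\Phi$-orbits are defined for $t\in[0,1]$, we have $F_\varepsilon^j=\Phi^{j\varepsilon}+O(\varepsilon^2)$ in the $C^1$ norm, uniformly for $0\leq j\varepsilon\leq1$.
\end{lem}

\begin{demo}
By Lemma \ref{map}, $F_\varepsilon$ extends smoothly to $\varepsilon=0$, and in a chart
$$F_\varepsilon=\mathrm{id}+\varepsilon Y+\varepsilon^2Z+O(\varepsilon^3)$$
for some $Z$. The relation $\sigma F\sigma=F^{-1}$ becomes $F_{-\varepsilon}\circ F_\varepsilon=\mathrm{id}$, whose term of order two reads $2Z=DY\cdot Y$. Hence $F_\varepsilon=\Phi^\varepsilon+O(\varepsilon^3)$, with smooth remainder. (This is the standard fact that symmetric numerical schemes have even order \cite{HLW}.)

The error $r_j$ after $j$ steps therefore satisfies $r_{j+1}\leq(1+C\varepsilon)r_j+C\varepsilon^3$, so $r_j=O(\varepsilon^2)$ for $j\varepsilon\leq1$. The same argument applies to the tangent maps.
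\end{demo}

The orbits of $\Phi$ run along geodesics of $\Sigma$. If $s$ denotes arc length, then $ds/dt=2u/\kappa$ and $du/ds=a\kappa u/2$. Along the geodesic with initial vector $z$, put
$$w(z,s)=\exp\int_0^s\frac{a\kappa}{2},\qquad\Lambda(z,s)=\int_0^s\frac{\kappa}{2w}.$$
The orbit of $(z,u)$ has covered the length $s$ at time $\Lambda(z,s)/u$, and its last coordinate is then $u\,w(z,s)$.

Let $E_x(v,u)\in\Sigma$ be the foot point of $\Phi^1(x,v,u)$. Then
$$E_x(v,u)=\exp_x(sv),\quad\text{where }\Lambda(x,v,s)=u,$$
and the foot point of $\Phi^t(x,v,u)$ is $E_x(v,tu)$. Since $\partial_s\Lambda>0$, the map $E_x$ is a local diffeomorphism at $(v,u)$ exactly when $E_x(v,u)$ is not conjugate to $x$ along this geodesic.

\subsection{Beams in semi-dispersing tables}\label{beams}

We recall some standard facts \cite{CFS,SC}. The billiard flow of a table is defined for all times at almost every unit vector, and it preserves the finite Liouville measure.

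Consider a trajectory parametrized by arc length $t\in[0,L]$. A first order variation is described by its {\em Jacobi field} $J(t)$, the displacement normal to the current segment. The field $J$ is affine along each segment. At a reflection we identify the two normal hyperplanes by the mirror symmetry. Then $J$ is continuous and $J'$ jumps by $\Theta J$, where
$$\Theta=-2\cos\theta\ V^*\,\mathrm{II}\,V.$$
Here $\theta$ is the angle with the normal, and $V$ projects the normal hyperplane to the tangent plane of the wall along the incoming ray.

Assume $\kappa\leq0$. Then $\Theta\geq0$, and $\tr\Theta>0$ whenever $\mathrm{II}\neq0$; we call such a reflection {\em curved}. Let $D(t)$ be the matrix Jacobi field with $D(0)=0$ and $D'(0)=I$, and put $K=D'D^{-1}$. On the first segment $K=I/t$. A free flight of length $l$ replaces $D$ by $(I+lK)D$ and $K$ by $(K^{-1}+lI)^{-1}$. A reflection adds $\Theta$ to $K$. So $K$ stays positive definite, and we obtain:

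\begin{lem}\label{growth}
If $\kappa\leq0$, then $D(t)$ is invertible for all $t>0$, and $\Delta(t)=|\det D(t)|$ is increasing. A free flight of length $l$ that follows a reflection with operator $\Theta$ multiplies $\Delta$ by at least $1+l\tr\Theta$.
\end{lem}

\section{Main result}

We write $\|t\|$ for the distance from a real number $t$ to the nearest integer.

\begin{prop}\label{glide}
Let $\gamma$ be a geodesic of $\Sigma$ from $O$ to $A$ along which $\kappa(\gamma,\gamma')>0$. If $A$ is not conjugate to $O$ along $\gamma$, then $(O,A)$ is not finitely blocked.
\end{prop}

\begin{demo}
Let $v_0$ be the initial direction of $\gamma$ and $L$ its length, and put $u_0=\Lambda(O,v_0,L)$. The curve
$$c(t)=E_O(v_0,tu_0),\qquad t\in[0,1],$$
is a regular parametrization of $\gamma$. The proof has three steps.

\begin{description}
\item[Step 1] {\em A teepee leaning against the wall.}

Let $E^n(v,u)$ be the foot point of $F_{1/n}^n(O,v,u)$. By Lemma \ref{flow}, $E^n=E_O+O(n^{-2})$ in the $C^1$ norm near $(v_0,u_0)$. The map $E_O$ is a local diffeomorphism at this point. So for large $n$ there is
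$$(v_n,u_n)=(v_0,u_0)+O(n^{-2})\quad\text{with}\quad E^n(v_n,u_n)=A.$$
Let $T_n$ be the trajectory with $n$ segments that leaves $O$ in the direction $(v_n,u_n/n)$. We apply Lemma \ref{flow} again to locate its vertices.

{\em For every large $n$ we thus have a trajectory $T_n$ from $O$ to $A$, whose vertices satisfy $x_{n,j}=c(j/n)+O(n^{-2})$, uniformly for $0\leq j\leq n$.}

\item[Step 2] {\em The relation imposed by a blocking point.}

Let $B\neq O,A$ lie on infinitely many $T_n$. These trajectories converge to $\gamma$, so $B$ lies on $\gamma$ and hence on the wall. The open segments of $T_n$ are interior to $\Omega$, so $B$ can only belong to $T_n$ as a vertex $x_{n,j}$.

Since $c$ is a regular curve, $H(B)=c^{-1}(B)$ is a finite subset of $(0,1)$, and there is a constant $C$ with $\operatorname{dist}(t,H(B))\leq C|c(t)-B|$ for all $t\in[0,1]$. So $B=x_{n,j}$ forces $j/n=h+O(n^{-2})$ for some $h\in H(B)$.

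{\em Hence a point $B$ can block $T_n$, for large $n$, only if $\|nh\|=O(1/n)$ for some $h$ in a finite set $H(B)\subset(0,1)$.}

\item[Step 3] {\em Finitely many such relations cannot hold for all $n$.}

Take a finite subset of $\Omega\setminus\{O,A\}$, and discard the points that meet only finitely many $T_n$. If none is left, we are done. Otherwise let $H$ be the union of the sets $H(B)$ for the remaining points, and put $\eta=\min_{h\in H}\|h\|>0$.

By Dirichlet's theorem on simultaneous approximation, there are arbitrarily large integers $m$ such that $\|mh\|<\eta/2$ for all $h\in H$. For $n=m+1$ we get $\|nh\|>\eta/2$ for all $h\in H$.

{\em By Step 2, infinitely many $T_n$ avoid the given finite set.}
\end{description}
\end{demo}

\begin{prop}\label{disperse}
Assume $\kappa\leq0$ on $\Sigma$. Let $\mathcal W$ be the open set of pairs of interior points that are joined by a trajectory with a curved reflection. Then the generic pair in $\mathcal W$ is not finitely blocked.
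\end{prop}

\begin{demo}
We describe a trajectory between interior points by its initial point, its initial direction and its length. These data form an open subset of $\R^d\times\mathbb S^{d-1}\times(0,\infty)$. By Lemma \ref{growth}, the map sending a trajectory to its pair of endpoints $(x,y)$ is a local diffeomorphism. Cover the set of trajectories by countably many connected open sets on which this map is injective, and call them {\em branches}. On a branch, each segment spans a line that depends smoothly on $(x,y)$.

\begin{description}
\item[Step 1] {\em Choice of the endpoints.}

We say that a pair $(x,y)$ of distinct interior points is {\em stable} if:
\begin{itemize}
\item[(a)] no trajectory from $x$ to $y$ visits $x$ or $y$ except at its ends;
\item[(b)] whenever three lines, spanned by segments of branches defined at $(x,y)$, have a common point in $\Omega$, the same holds at all nearby pairs.
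\end{itemize}

For a given branch, the pairs of distinct points at which the trajectory returns to $x$ form a relatively closed set. This set has empty interior. Indeed, for fixed $x$ there are only countably many trajectories from $x$ to $x$, and $y$ must lie on the continuation of one of them. The same holds with $x$ and $y$ exchanged.

For three given segments of branches, the pairs at which the three lines have a common point in $\Omega$ form a relatively closed set. Condition (b) fails only on its boundary, which is nowhere dense. There are countably many choices in all.

{\em So the generic pair is stable.}

\item[Step 2] {\em A teepee of trajectories with more and more curved reflections.}

Fix a trajectory between interior points and mark one of its curved reflections. Choose a neighbourhood $\mathcal P$ of it, contained in a branch, and a number $\delta>0$, with the following property. For every member of $\mathcal P$, the two segments adjacent to the marked reflection have length at least $\delta$, and $\tr\Theta\geq\delta$ there for both directions of travel. Let $\mathcal U$ be the open set of pairs of endpoints of members of $\mathcal P$. Countably many such sets cover $\mathcal W$, so it suffices to work in $\mathcal U$.

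A {\em passage} of a trajectory is a piece of it that belongs to $\mathcal P$. Let $\mathcal U_N$ be the set of pairs in $\mathcal U$ that are joined by a trajectory with $N$ passages occupying disjoint time intervals. This set is open.

It is also dense in $\mathcal U$. Let $U\times V\subset\mathcal U$ be open and nonempty. The initial vectors of the members of $\mathcal P$ going from $U$ to $V$ form a nonempty open set. By Poincar\'e recurrence, some orbit enters this set at arbitrarily large times. Choose $N$ such times far apart, and follow the orbit from the first of them to the end of the last passage. This trajectory goes from $U$ to $V$.

{\em So the generic pair in $\mathcal U$ is joined, for every $N$, by a trajectory with $N$ disjoint passages.}

\item[Step 3] {\em A fixed point only blocks trajectories with few passages.}

Let $(x,y)$ be stable, and let $B\neq x,y$ lie on infinitely many distinct trajectories $T_1,T_2,\dots$ from $x$ to $y$. Let $L_i$ be the length of $T_i$ and $e_i$ its final direction. Choose $\tau_i\in(0,L_i)$ with $T_i(\tau_i)=B$, and let $\ell_i$ be the line along which $T_i$ arrives at $B$ at that time.

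By (a), two of the $T_i$ that pass through a common point in the same direction are equal. So the $e_i$ are pairwise distinct, the initial directions are pairwise distinct, and each line occurs at most twice among the $\ell_i$. We may assume $\ell_1\neq\ell_2$.

Continue each $T_i$ along a branch. By (b), for $(x',y')$ near $(x,y)$ the lines $\ell_1$ and $\ell_2$ meet at a point $b(x',y')$. This point depends smoothly on the pair, since the two lines are not parallel. By (b) again, $b(x',y')\in\ell_i$ on a neighbourhood of $(x,y)$ that may depend on $i$. Put
$$Q=\partial_{y'}b(x,y).$$
This matrix does not depend on $i$.

Keep $x$ fixed and move $y$ with velocity $\xi$. The Jacobi field of $T_i$ vanishes at time $0$. At time $L_i$ it is the projection $\pi_i'\xi$ of $\xi$ on $e_i^\perp$. At time $\tau_i$ it is the projection $\pi_iQ\xi$ of $Q\xi$ on $\ell_i^\perp$. With the notation of Section \ref{beams} for $T_i$, this gives the Thales relation
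\begin{equation}\label{thales}
\pi_i\,Q=D_i(\tau_i)\,D_i(L_i)^{-1}\,\pi_i'.
\end{equation}

If $Q\xi=0$, then (\ref{thales}) and Lemma \ref{growth} show that $\xi$ is parallel to every $e_i$, so $\xi=0$. Thus $Q$ is invertible. By (\ref{thales}), $Qe_i$ is parallel to $\ell_i$. So $Q$ is block triangular in orthonormal bases adapted to $e_i$ and $\ell_i$, and
$$|\det Q|=|Qe_i|\ \frac{\Delta_i(\tau_i)}{\Delta_i(L_i)}.$$
If $T_i$ has $N$ disjoint passages after the time $\tau_i$, Lemma \ref{growth} now gives
$$(1+\delta^2)^N\leq\frac{\Delta_i(L_i)}{\Delta_i(\tau_i)}\leq\frac{\max_{|\xi|=1}|Q\xi|}{|\det Q|}.$$
So $N$ is bounded independently of $i$. The same argument for the reversed trajectories, with $\partial_{x'}b$ in place of $Q$, bounds the number of disjoint passages before $\tau_i$. In a disjoint family, at most one passage contains $\tau_i$.

{\em For a stable pair, the trajectories blocked by a given point therefore have a bounded number of disjoint passages.}
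\end{description}

The last statement is trivial for a point that blocks only finitely many trajectories, so it holds for every $B\neq x,y$. Take a pair in $\mathcal U$ that is generic in the sense of Steps 1 and 2. A finite blocking set would bound the number of disjoint passages of all the trajectories between these points, contrary to Step 2.
\end{demo}

\begin{thm}\label{main}
If a table in $\R^d$ has the finite blocking property, then each of its walls is contained in a hyperplane.
\end{thm}

\begin{demo}
Suppose $\kappa(x,v)>0$ for some $(x,v)$. A short geodesic with this initial vector has positive normal curvature and no conjugate points, so Proposition \ref{glide} gives a pair that is not finitely blocked. Hence $\kappa\leq0$ everywhere.

If $\mathrm{II}\neq0$ at some point, a short trajectory reflected there shows that $\mathcal W$ is nonempty. Proposition \ref{disperse} then gives a pair that is not finitely blocked. Hence $\mathrm{II}=0$, and $\nu$ is constant on each wall.
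\end{demo}

In particular, a table with finitely many walls and the finite blocking property is a polyhedron, and no table with smooth boundary has the property.

\section{Some applications}

\begin{thm}\label{convex}
Let $\Omega\subset\R^d$ be a convex body with smooth boundary and $\kappa>0$. No pair of distinct points of $\partial\Omega$ is finitely blocked.
\end{thm}

\begin{demo}
Let $O\neq A$ be points of $\Sigma=\partial\Omega$. Proposition \ref{glide} is not enough, because $A$ may be conjugate to $O$ along every minimizing geodesic, as happens for antipodal points of a sphere.

Let $\mathcal M$ be the compact set of those $(v,u)$ for which $t\mapsto E_O(v,tu)$, $t\in[0,1]$, is a minimizing geodesic of $\Sigma$ from $O$ to $A$. Proposition \ref{exist} of the Appendix provides, for every large $n$, a trajectory $T_n$ with $n$ segments from $O$ to $A$. Its initial direction is $(v_n,u_n/n)$, where $(v_n,u_n)$ approaches $\mathcal M$. We have no rate for this convergence, but a blocking point will supply one. By Lemma \ref{flow}, the vertices satisfy
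\begin{equation}\label{vertices}
x_{n,j}=E_O\Big(v_n,\frac jn\,u_n\Big)+O(n^{-2}).
\end{equation}

Let $B\neq O,A$ lie on $T_n$ for all $n$ in an infinite set, to which we now restrict $n$. The geodesic associated with any limit point of $(v_n,u_n)$ passes through $B$. At most one minimizing geodesic from $O$ to $A$ does so, and $B$ is not conjugate to $O$ along it. Hence $(v_n,u_n)$ converges to some $(v,u)\in\mathcal M$, and $B=E_O(v,hu)$ for a unique $h\in(0,1)$. As before, $B$ is a vertex $x_{n,j}$, and $j/n\to h$.

Since $E_O$ is a local diffeomorphism at $(v,hu)$, formula (\ref{vertices}) gives
$$v_n=v+O(n^{-2}),\qquad\frac jn\,u_n=hu+O(n^{-2}).$$
Applied to the last vertex, it then gives $E_O(v,u_n)=A+O(n^{-2})$. The curve $E_O(v,\cdot)$ is regular and $u_n\to u$, so $u_n=u+O(n^{-2})$. Therefore $j/n=h+O(n^{-2})$.

This is the conclusion of Step 2 of Proposition \ref{glide}, with $H(B)=\{h\}$. Step 3 applies unchanged.
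\end{demo}

Consider now a system of at least two identical hard balls in a rectangular box of dimension at least two. We look at configurations with no contact, and at motions whose collisions are transversal and occur one at a time.

\begin{thm}\label{balls}
Among the pairs of configurations of hard balls in a box that are joined by a motion with a collision between two balls, the generic pair is not finitely blocked.
\end{thm}

\begin{demo}
Let $\Omega$ be the closure of a connected component of the set of configurations with no contact. It is a semialgebraic set, and the configurations with two or more contacts have codimension at least two. So $\Omega$ is a table, and the motions of the system are its trajectories.

A contact with the box gives a flat wall. A contact between two balls gives a piece of a spherical cylinder, and $\Omega$ lies outside this cylinder. Hence $\kappa\leq0$, and the collisions between balls are the curved reflections. Proposition \ref{disperse} applies.
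\end{demo}

\section*{Conclusion}

Theorem \ref{main} reduces the finite blocking problem for piecewise smooth tables to the case of polyhedra, which we do not study here. For semi-dispersing tables, the pairs we found are interior. For convex tables they lie on the boundary, and the following question is left open:

\begin{center}
Is the generic pair of interior points of a smooth convex table in $\R^d$\\ never finitely blocked?
\end{center}

This holds for generic plane tables of positive curvature \cite{DG}. One cannot ask it of all interior pairs: the centre of a ball and any other interior point are blocked by two points of their common diameter.

\section{Appendix}

We keep the notation of the proof of Theorem \ref{convex}.

\begin{prop}\label{exist}
For every large $n$ there is a trajectory with $n$ segments from $O$ to $A$, with initial direction $(v_n,u_n/n)$, such that the distance from $(v_n,u_n)$ to $\mathcal M$ tends to $0$.
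\end{prop}

\begin{demo}
We glue two trajectories at a middle vertex $m$. Let $\mathcal D\subset\Sigma$ be the complement of $O$, $A$ and their cut loci. This open set contains all the interior points of the minimizing geodesics from $O$ to $A$. Let $L$ be their length, and put
$$f(m)=d_\Sigma(O,m)+d_\Sigma(m,A).$$
Then $f\geq L$, with equality exactly on those geodesics.

\begin{description}
\item[Step 1] {\em The middle of a minimizing geodesic.}

For $m\in\mathcal D$, consider the orbit of $\Phi$ that runs through the minimizing geodesic from $O$ to $m$ in time $1$. Let $(m,e^-(m),\alpha(m))$ be its final point. Similarly, let $(m,e^+(m),\beta(m))$ be the initial point of the orbit that runs through the minimizing geodesic from $m$ to $A$ in time $1$. These functions are smooth on $\mathcal D$. Put $g=\alpha/\beta$.

Along a minimizing geodesic from $O$ to $A$, with arc length $s$, we have $e^-=e^+$ and
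$$\alpha=w(s)\Lambda(s),\qquad\beta=w(s)\big(\Lambda(L)-\Lambda(s)\big).$$
So $g$ has positive derivative along it, and $g=1$ at the single point where $\Lambda(s)=\Lambda(L)/2$. These points form the compact set
$$\mathcal C=\{m\in\mathcal D: f(m)=L,\ g(m)=1\}.$$
Choose a compact neighbourhood $W\subset\mathcal D$ of $\mathcal C$ on which $dg(e^-+e^+)>0$.

\item[Step 2] {\em Two half trajectories.}

Let $k=\lfloor n/2\rfloor$ and $k'=n-k$. We apply Lemma \ref{flow} and the inverse function theorem, as in Step 1 of Proposition \ref{glide}, uniformly for $m$ near $W$. For large $n$ this gives a trajectory with $k$ segments from $O$ to $m$ and one with $k'$ segments from $m$ to $A$. Both depend smoothly on $m$, and their rescaled data converge in $C^1$ to those of the orbits of Step 1.

Write their directions at $m$ as
$$\cos\varphi^-\,v^--\sin\varphi^-\,\nu\qquad\text{and}\qquad\cos\varphi^+\,v^++\sin\varphi^+\,\nu.$$
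Then $v^\pm\to e^\pm$, $k\varphi^-\to\alpha$ and $k'\varphi^+\to\beta$ in $C^1(W)$. So $g_n=\varphi^-/\varphi^+$ converges to $g$ in $C^1(W)$. The total length $f_n$ converges uniformly to $f$, and the first variation formula gives
$$\nabla f_n=\cos\varphi^-\,v^--\cos\varphi^+\,v^+.$$

\item[Step 3] {\em Matching the two halves.}

Let $N_n=\{m\in W:g_n(m)=1\}$. Since $dg\neq0$ on $\mathcal C$, these compact sets contain points converging to a point of $\mathcal C$. Let $m_n$ minimize $f_n$ on $N_n$. Every limit point of $(m_n)$ satisfies $f\leq L$ and $g=1$, so it lies in $\mathcal C$. For large $n$, the point $m_n$ is therefore interior to $W$. Near it, $N_n$ is a smooth hypersurface of $\Sigma$ transverse to $v^-+v^+$.

At $m_n$ we have $\varphi^-=\varphi^+$, hence $\nabla f_n=\cos\varphi^-\,(v^--v^+)$. This vector is orthogonal to $v^-+v^+$. By minimality it is also orthogonal to $N_n$. So it vanishes, and $v^-=v^+$. The law of reflection thus holds at $m_n$, and the two halves form a trajectory with $n$ segments.
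\end{description}

Finally, suppose that $m_n$ converges along a subsequence to a point of $\mathcal C$, lying on the minimizing geodesic with initial direction $v$. Then $v_n\to v$, and $k$ times the initial angle tends to $\Lambda(O,v,L)/2$. So $u_n\to\Lambda(O,v,L)$, and the limit of $(v_n,u_n)$ belongs to $\mathcal M$.
\end{demo}

\begin{thebibliography}{HLW}

\bibitem[BG]{BG} K. Burns, E. Gutkin, {\em Growth of the number of geodesics between points and insecurity for Riemannian manifolds}, Discrete Contin. Dyn. Syst. 21 (2008).

\bibitem[CFS]{CFS} I. Cornfeld, S. Fomin, Ya. Sinai, {\em Ergodic theory}, Springer, 1982, Chapter 6.

\bibitem[DG]{DG} T. Dauer, M. Gerber, {\em Generic absence of finite blocking for interior points of Birkhoff billiards}, Discrete Contin. Dyn. Syst. 36 (2016).

\bibitem[GK]{GK} M. Gerber, W.-K. Ku, {\em A dense $G_\delta$ set of Riemannian metrics without the finite blocking property}, arXiv:1004.3593.

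\bibitem[HLW]{HLW} E. Hairer, C. Lubich, G. Wanner, {\em Geometric numerical integration}, 2nd ed., Springer, 2006, Section II.3.

\bibitem[La]{La} V. Lazutkin, {\em The existence of caustics for a billiard problem in a convex domain}, Math. USSR Izv. 7 (1973).

\bibitem[LMW]{LMW} S. Leli\`evre, T. Monteil, B. Weiss, {\em Everything is illuminated}, Geom. Topol. 20 (2016).

\bibitem[LS]{LS} J.-F. Lafont, B. Schmidt, {\em Blocking light in compact Riemannian manifolds}, Geom. Topol. 11 (2007), 867--887.

\bibitem[Me]{Me} R. Melrose, {\em Equivalence of glancing hypersurfaces}, Invent. Math. 37 (1976).

\bibitem[Mo]{Mo} T. Monteil, {\em Finite blocking property versus pure periodicity}, Ergodic Theory Dynam. Systems 29 (2009).

\bibitem[SC]{SC} Ya. Sinai, N. Chernov, {\em Ergodic properties of certain systems of two-dimensional discs and three-dimensional balls}, Russian Math. Surveys 42 (1987).

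\bibitem[Ta]{Ta} S. Tabachnikov, {\em Birkhoff billiards are insecure}, Discrete Contin. Dyn. Syst. 23 (2009), arXiv:0705.3273.

\end{thebibliography}

\end{document}
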